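\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\pa}{\partial}
\newcommand{\gam}{\gamma}
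\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Optimal domains for weighted parabolic trace theorems]{The optimal class of Lipschitz domains for weighted parabolic trace theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trace space, weights, pointwise multipliers, Lipschitz domains, heat equation, maximal regularity}

\begin{abstract}
We determine the bounded Lipschitz domains on which the spatial trace of an intersection of weighted Sobolev spaces is the usual intersection of a Triebel--Lizorkin and a Besov space. The result covers traces of any order, all weight exponents including the critical ones, all Muckenhoupt weights in time and all Banach spaces. For non-critical exponents we also describe the full trace on an arbitrary Lipschitz domain. As an application, the heat equation with inhomogeneous Dirichlet data is well-posed in these spaces if and only if the Poisson equation is.
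\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\OO\subseteq\RR^d$, $d\ge2$, be a bounded domain, and consider the Dirichlet problem
\begin{equation}\label{eq:heat}
\pa_tu-\Delta u=f\ \text{ in }\RR_+\times\OO,\qquad u|_{\pa\OO}=g,\qquad u|_{t=0}=0.
\end{equation}
To solve it with maximal regularity, one has to know which $g$ are boundary values of functions in the solution space. We are interested in the solution spaces
\[
\UU^k=W^{1,q}(\RR_+;W^{k,p}(\OO,w_{\gam+kp}))\cap L^q(\RR_+;W^{k+2,p}(\OO,w_{\gam+kp})),
\]
where $w_\theta=\dist(\cdot,\pa\OO)^\theta$ and $\gam\in(-1,2p-1)$. The expected space of boundary values is
\begin{equation}\label{eq:Gintro}
\GG^s=F^{s/2}_{q,p}(\RR_+;L^p(\pa\OO))\cap L^q(\RR_+;B^s_{p,p}(\pa\OO)),\qquad s=2-\tfrac{\gam+1}{p},
\end{equation}
where the Besov space is defined through an atlas of $\pa\OO$.

For smooth domains and $\gam=k=0$ this is classical, see \cite{LSU68} for $p=q$ and \cite{DHP07,JS08,We02} for $p\ne q$. Weights were included in \cite{Li20,LV20}. Denk and Roodenburg \cite{DR25} proved the trace theorem for every $k$ on $C^{1,\kappa}$-domains, provided that $s<1+\kappa$ and $s\ne1$. They also obtained a version of higher order, and applied their results to a plate equation in \cite{DR26}. On Lipschitz domains, a trace theorem for parabolic spaces of first order with $p=q$ is contained in \cite{KKW21}. For recent end-point estimates on the half-space, see \cite{CLT26}.

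We give a condition on the domain which is both necessary and sufficient. It asks that $\pa\OO$ is locally the graph of a function $h$ of a class $\MM^s_p$, see Definition \ref{def:M}. For $s<1$ this class contains every Lipschitz function. For $s>1$ it consists of those $h$ for which $\nabla h$ is a pointwise multiplier on $B^{s-1}_{p,p}(\RR^{d-1})$. For $s=1$ it is given by an inequality of Carleson type, which holds if $\nabla h$ is log-H\"older continuous but not for all $h\in C^1$. Our main result, Theorem \ref{thm:main}, contains the following.

\begin{theorem}\label{thm:introtrace}
Let $p,q\in(1,\infty)$, $k\in\NN_0$, $\gam\in(-1,2p-1)$, and let $\OO$ be a bounded Lipschitz domain. There is an atlas for which $\Tr\colon\UU^k\to\GG^s$ is continuous if and only if $\OO$ is an $\MM^s_p$-domain. In this case $\Tr$ is surjective and has a continuous linear right inverse.
\end{theorem}

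Our results extend the main theorem of \cite{DR25} (Theorem 5.3 there) as follows.
\begin{enumerate}[(i)]
\item \emph{The domain.} The condition $\OO\in C^{r,\kappa}$ with $r\ge1$ and $r+\kappa>s$ is replaced by a necessary and sufficient one.
\item \emph{The parameters.} The critical exponents $\gam=jp-1$, for which $s$ is an integer, are included. Functions may take values in any Banach space, with no UMD assumption, and any $A_q$ weight in time is allowed, also on intervals.
\item \emph{Arbitrary Lipschitz domains.} If $s$ is not an integer, Theorem \ref{thm:jets} identifies the joint trace of all derivatives of order less than $s$ on every Lipschitz domain.
\item \emph{Sharpness.} For each $s\in[1,2)$, Theorem \ref{thm:counter} gives a $C^{1,s-1}$-domain on which \eqref{eq:Gintro} is not the trace space, whichever Banach space is substituted for $B^s_{p,p}(\pa\OO)$.
\end{enumerate}
For integer $s$ and domains outside $\MM^1_p$ we do not obtain a description of the trace space.

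Domains defined by multiplier conditions are due to Maz'ya and Shaposhnikova \cite{MS09}. They developed the stationary scalar theory on such domains for non-integer $s$, so in that case the sufficiency part of our Theorem \ref{thm:stat} is essentially theirs; see also \cite{Ki07} for $C^{r,\kappa}$-domains. The description of stationary traces by Whitney arrays is classical, see \cite{JW84,MMS10}. That the case $s=1$ is delicate is known from an example of David \cite{JK95}: the trace of $H^{3/2}$ on a $C^1$-domain need not lie in $H^1$. In contrast to \cite{DR25,Ki07,MS09}, we do not flatten the boundary. Our extension operators are dyadic sums as in \cite{JS08}, but the term of scale $2^{-i}$ is attached to a mollification of the boundary at that scale. They are bounded on every Lipschitz domain, and they also supply the test functions for the proof of necessity.

For the heat equation we prove the following, see Theorem \ref{thm:heat} and Corollary \ref{cor:heat}. Let ${}_0\UU^k$ consist of the $u\in\UU^k$ with $u(0)=0$, and ${}_0\GG^s$ of the $g\in\GG^s$ with $t^{-s/2}g\in L^q(\RR_+;L^p(\pa\OO))$.

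\begin{theorem}\label{thm:introheat}
Let $p\in(1,\infty)$, $\gam\in(-1,2p-1)$, and let $\OO$ be a bounded Lipschitz domain. Then
\[
(\pa_t-\Delta,\Tr)\colon{}_0\UU^k\to L^q(\RR_+;W^{k,p}(\OO,w_{\gam+kp}))\times{}_0\GG^s
\]
is an isomorphism for all $k\in\NN_0$ and $q\in(1,\infty)$ if and only if
\[
(\Delta,\Tr)\colon W^{2,p}(\OO,w_\gam)\to L^p(\OO,w_\gam)\times B^s_{p,p}(\pa\OO)
\]
is an isomorphism. This is the case if $0<s<1$ and $\frac2p-1-\eps<s<\frac2p+\eps$, where $\eps=\eps(\OO)>0$. It is also the case if $\OO$ is a $C^{1,\kappa}$-domain and $0<s<1+\kappa$.
\end{theorem}

Compared with \cite[Theorem 1.2]{DR25}, this admits Lipschitz domains and removes both excluded cases, $\gam=p-1$ and $1-\frac1q=\frac{\gam+1}{2p}$. The range of $s$ on Lipschitz domains is the elliptic range of Jerison and Kenig \cite{JK95}. Earlier results on the heat equation in non-smooth domains include \cite{JM06,Wo07} in unweighted spaces and \cite{Ki14,Seo24} in weighted spaces with $g=0$.

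\subsection*{Outline}
Section \ref{sec:spaces} introduces the function spaces and the class $\MM^s_p$. Sections \ref{sec:stat} and \ref{sec:special} treat stationary and time-dependent traces above a Lipschitz graph. In Section \ref{sec:dom} we pass to bounded domains and construct the counterexample. Section \ref{sec:heat} deals with the heat equation.

\subsection*{Notation}
Throughout, $p,q\in(1,\infty)$, $n,\ell\in\NN_1=\{1,2,\dots\}$, $k\in\NN_0$, and
\[
\gam\in(-1,np-1),\qquad s:=n-\tfrac{\gam+1}{p}\in(0,n).
\]
Our $n$ is the $k_1$ of \cite{DR25}. Note that $s$ does not change if $(n,\gam)$ is replaced by $(n+k,\gam+kp)$. Further, $v$ is a weight in the Muckenhoupt class $A_q(\RR)$, $I=\RR$ or $I=(0,T)$ with $T\in(0,\infty]$, and $X\neq\{0\}$ is a complex Banach space. We write $x=(x_1,\tx)\in\RR\times\RR^{d-1}$, $B^\sigma=B^\sigma_{p,p}$ and $F^\sigma=F^\sigma_{q,p}$. The norm of $L^p(\RR^{d-1};X)$ is $\|\cdot\|_p$, and $M$ is the Hardy--Littlewood maximal operator on $\RR$. Sequences are indexed by $\NN_0$.

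\section{Weighted function spaces}\label{sec:spaces}
A \emph{special Lipschitz domain} is, after a rigid motion, a set $\Omega=\{x_1>h(\tx)\}$ with $h$ Lipschitz and compactly supported. We put $\Gamma(\tx)=(h(\tx),\tx)$ and $\rho(x)=x_1-h(\tx)$, so that $\rho\eqsim\dist(\cdot,\pa\Omega)$. A \emph{bounded Lipschitz domain} agrees with a special one near each boundary point. On either kind of domain $\OO$, the space $W^{N,p}(\OO,w_\theta;X)$ consists of the $u$ with $\pa^\alpha u\in L^p(\OO,w_\theta\dd x;X)$ for $|\alpha|\le N$, and
\[
\UU^k(I,\OO):=W^{\ell,q}(I,v;W^{k,p}(\OO,w_{\gam+kp};X))\cap L^q(I,v;W^{k+n,p}(\OO,w_{\gam+kp};X)).
\]
Hardy's inequality \cite[Lemma 3.2]{LV20} in the variable $x_1$ gives
\begin{equation}\label{eq:Hardy}
W^{N+1,p}(\OO,w_{\theta+p};X)\hookrightarrow W^{N,p}(\OO,w_\theta;X),\qquad\theta>-1,
\end{equation}
and therefore $\UU^k\hookrightarrow\UU^0$.

If $u\in W^{n,p}(\OO,w_\gam;X)$ and $|\alpha|<s$, then $\pa^\alpha u$ is of class $W^{1,1}$ on bounded parts of $\OO$. Indeed, after a cut-off we may enlarge $\gam$ until $|\alpha|<s<|\alpha|+1$, and then use \eqref{eq:Hardy} and H\"older's inequality. Thus $\Tr\pa^\alpha u$ exists in the classical sense. On a special domain we write $\tr u=(\Tr u)\circ\Gamma$. If $u$ is of class $W^{2,1}$ on bounded parts of $\Omega$, then
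\begin{equation}\label{eq:chain}
\pa_\mu\tr u=\tr\pa_\mu u+(\pa_\mu h)\tr\pa_1u,\qquad2\le\mu\le d.
\end{equation}

\subsection{Triebel--Lizorkin spaces in time}
Let $Y$ be a Banach space and $(\varphi_\mu)$ an inhomogeneous Littlewood--Paley sequence on $\RR$. The norm of $F^\sigma(\RR,v;Y)$ is $\|(2^{\mu\sigma}\|\varphi_\mu*g\|_Y)_\mu\|_{L^q(v;\ell^p)}$, and $F^\sigma(I,v;Y)$ is defined by restriction. We use freely that $M$ is bounded on $L^q(\RR,v;\ell^p)$, see \cite{AJ80}.

For $\lambda>1$ let $T_ig=\lambda^i\omega(\lambda^i\cdot)*g$, where $\omega\in\Cc(\RR)$ has integral one and vanishing moments of orders $1,\dots,\ell-1$. The support of $\omega$ can be placed in any given open interval.

\begin{lemma}\label{lem:time}
Let $0<\sigma<\ell$ and $\lambda>1$.
\begin{enumerate}[(i)]
\item If $\|g_i(t)\|_Y+\lambda^{-i\ell}\|g_i^{(\ell)}(t)\|_Y\le\lambda^{-i\sigma}c_i(t)$, then $\|\sum_ig_i\|_{F^\sigma(\RR,v;Y)}\lesssim\|c\|_{L^q(v;\ell^p)}$.
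\item $\|g\|_{L^q(v;Y)}+\|(\lambda^{i\sigma}\|g-T_ig\|_Y)_i\|_{L^q(v;\ell^p)}\lesssim\|g\|_{F^\sigma(\RR,v;Y)}$.
\item There is an extension operator from $I$ to $\RR$, independent of $Y,q,v,\sigma$, which is bounded for $L^q(v;Y)$, $W^{\ell,q}(v;Y)$ and $F^\sigma(v;Y)$.
\item If $g^0$ is the extension by zero of $g\in F^\sigma(\RR_+,v;Y)$, then
\[
\|g^0\|_{F^\sigma(\RR,v;Y)}\eqsim\|g\|_{F^\sigma(\RR_+,v;Y)}+\|t^{-\sigma}g\|_{L^q(\RR_+,v;Y)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_{i\mu}=\lambda^i2^{-\mu}$. For $a,b>0$ the matrix $(\min\{r_{i\mu}^a,r_{i\mu}^{-b}\})$ has bounded row and column sums, so it is bounded on $\ell^p$.

(i) For $\mu\ge1$ the function $\varphi_\mu$ is an $\ell$-th derivative. Hence $\|\varphi_\mu*g_i\|\lesssim\min\{1,r_{i\mu}^\ell\}\lambda^{-i\sigma}Mc_i$ for all $\mu\ge0$. Multiply by $2^{\mu\sigma}$ and sum over $i$.

(ii) Let $g_\mu=\varphi_\mu*g$. Then $g=\sum g_\mu$ in $L^q(v;Y)$ and $\|g_\mu^{(j)}\|\lesssim2^{\mu j}M\|g_\mu\|$. Taylor's formula gives $\|g_\mu-T_ig_\mu\|\lesssim\min\{1,r_{i\mu}^{-\ell}\}M^2\|g_\mu\|$. Multiply by $\lambda^{i\sigma}$ and sum over $\mu$.

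(iii) We use an averaged reflection as in \cite[Chapter VI]{St70}. Choose $\omega_0\in\Cc(1,2)$ with $\int\omega_0(\tau)(-\tau)^j\dd\tau=1$ for $0\le j<\ell$, and $\theta\in\Cc(-T/2,T/2)$ equal to one near $0$. Put $Eg(t)=\theta(t)\int\omega_0(\tau)g(-\tau t)\dd\tau$ for $t<0$, and do the same at $T$ if $T<\infty$. The derivatives of order less than $\ell$ match at the end points, and
\[
\|(Eg)^{(j)}\|\lesssim\sum_{i\le j}M(\one_I\|g^{(i)}\|),\qquad j\le\ell.
\]
This settles $L^q$ and $W^{\ell,q}$. If $G\in F^\sigma(\RR,v;Y)$ extends $g$, apply (i) with $\lambda=2$ to the functions $E((\varphi_i*G)|_I)$, with $c_i=C2^{i\sigma}M^2\|\varphi_i*G\|$.

(iv) If $\supp\omega\subseteq(1,2)$, then $T_ig^0(t)=0$ for $t\le\lambda^{-i}$. So $t^{-\sigma}\|g(t)\|\lesssim\sup_i\lambda^{i\sigma}\|(g^0-T_ig^0)(t)\|$ on $(0,1]$, and (ii) gives ``$\gtrsim$''. For the converse let $G$ be any extension of $g$, and let $\supp\omega\subseteq(-2,-1)$. Let $\theta_i=\theta(\lambda^i\cdot)$, where now $\theta$ is smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. With $T_{-1}=0$,
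\[
g^0=\lim_{i}\theta_iT_i^2G=\sum_{i\ge0}\theta_i(T_i+T_{i-1})(T_i-T_{i-1})G+\sum_{i\ge1}(\theta_i-\theta_{i-1})T_{i-1}^2G.
\]
Apply (i) to the first series with $c_i=C\lambda^{i\sigma}M\|(T_i-T_{i-1})G\|$ and use (ii). Apply (i) to the second series with $c_i=C\one_{[\lambda^{-i},2\lambda^{1-i}]}M(|t|^{-\sigma}\|g^0\|)$.
\end{proof}

\subsection{Besov spaces and pointwise multipliers}
For a sequence $f=(f_i)$ of functions on $\RR^{d-1}$ put
\[
\|f\|_{[\tau]}=\Big(\sum_{i\ge0}2^{i\tau p}\|f_i\|_p^p\Big)^{1/p}.
\]
By Young's inequality, for $0<\sigma<N$,
\begin{equation}\label{eq:Young}
\|g_j\|_p\lesssim\sum_i\min\{1,2^{(i-j)N}\}\|f_i\|_p\ \text{ for all $j$}\quad\Longrightarrow\quad\|g\|_{[\sigma]}\lesssim\|f\|_{[\sigma]}.
\end{equation}
Let $\Sz$ be the set of $\psi$ with $\widehat\psi\in\Cc(\RR^{d-1}\setminus\{0\})$, and $\psi_j=2^{j(d-1)}\psi(2^j\cdot)$. For $\sigma>0$ and $\psi\in\Sz$, both $\|(\psi_j*g)_j\|_{[\sigma]}$ and $\|(\psi_j*\nabla g)_j\|_{[\sigma-1]}$ are bounded by $C\|g\|_{B^\sigma(\RR^{d-1};X)}$. For a suitable $\psi$, each of them gives an equivalent norm once $\|g\|_p$ is added. For $\sigma>1$ one has $\|g\|_{B^\sigma}\eqsim\|g\|_p+\|\nabla g\|_{B^{\sigma-1}}$. These facts hold for every $X$, see \cite[Chapter 14]{HNVW}.

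Let $K(\tx)=(1+|\tx|^2)^{-d/2}$ and $K_if=2^{i(d-1)}K(2^i\cdot)*f$. The kernel $K$ is integrable and satisfies $|\pa^\alpha K|\lesssim K$.

\begin{definition}\label{def:M}
Let $\tau\in\RR$. A function $b\in L^\infty(\RR^{d-1})$ satisfies $(C_\tau)$ if for every $\psi\in\Sz$ there is a $C$ such that, for all scalar sequences $f$,
\[
\Big\|\Big((\psi_j*b)\sum_{i\le j}K_if_i\Big)_j\Big\|_{[\tau]}\le C\|f\|_{[\tau]}.
\]
A compactly supported Lipschitz function $h$ belongs to $\MM^s_p$ if the components of $\nabla h$ satisfy $(C_{s-1})$. A bounded domain is an \emph{$\MM^s_p$-domain} if near each boundary point it agrees with a special domain given by some $h\in\MM^s_p$.
\end{definition}

By Young's inequality, every $b\in L^\infty$ satisfies $(C_\tau)$ for $\tau<0$. By interpolation with change of measure, $(C_\tau)$ therefore implies $(C_{\tau'})$ for $\tau'<\tau$. So $\MM^s_p$ decreases as $s$ grows, and it imposes no restriction for $s<1$.

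We say that a sequence $(g_i)$ of smooth $X$-valued functions is \emph{dominated by $f$} if
\[
\|\pa^\alpha g_i\|_X\le C_\alpha2^{i|\alpha|}K_i|f_i|\quad\text{pointwise, for all $\alpha$ and $i$.}
\]
The sequence $(K_if_i)$ is an example. The Littlewood--Paley pieces $g_i$ of $g\in B^\sigma(\RR^{d-1};X)$ are dominated by $f_i=\|g_i\|_X$, and then $\|f\|_{[\sigma]}\eqsim\|g\|_{B^\sigma}$. The next lemma is a form of the paraproduct decomposition \cite{Bo81}.

\begin{lemma}\label{lem:para}
Let $\sigma>0$, let $b$ satisfy $(C_{\sigma-1})$, and let $g=\sum g_i$ with $(g_i)$ dominated by $f$. Then for $\psi\in\Sz$,
\[
\Big\|\Big(\psi_j*(bg)-(\psi_j*b)\sum_{i\le j}g_i\Big)_j\Big\|_{[\sigma]}\lesssim\|f\|_{[\sigma]}.
\]
In particular, taking $b=1$, we have $\|g\|_{B^\sigma}\lesssim\|f\|_{[\sigma]}$.
\end{lemma}

\begin{proof}
Fix an integer $N>\sigma$. For $i>j$ we have $\|\psi_j*(bg_i)\|_p\lesssim\|f_i\|_p$. For $i\le j$, Taylor's formula for $g_i$ gives
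\[
\psi_j*(bg_i)=\sum_{|\alpha|<N}2^{-j|\alpha|}(\psi^\alpha_j*b)\,\pa^\alpha g_i+R_{ij},\qquad\|R_{ij}\|_p\lesssim2^{(i-j)N}\|f_i\|_p,
\]
where $\psi^\alpha(y)=(-y)^\alpha\psi(y)/\alpha!$ lies in $\Sz$. The remainders and the terms with $i>j$ are controlled by \eqref{eq:Young}. For $\alpha\ne0$, sum over $i\le j$ and apply $(C_{\sigma-|\alpha|})$ to the sequence $(2^{i|\alpha|}|f_i|)$.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $\sigma>0$ and $b\in L^\infty(\RR^{d-1})$. The following are equivalent.
\begin{enumerate}[(a)]
\item $b$ satisfies $(C_\sigma)$.
\item $b$ is a pointwise multiplier on $B^\sigma(\RR^{d-1};X)$ for every Banach space $X$.
\item $b$ is a pointwise multiplier on $B^\sigma(\RR^{d-1})$.
\end{enumerate}
If $b=(b_1,\dots,b_r)$ has real components with these properties and $\Phi\in C^\infty(\RR^r)$, then $\Phi(b)$ has them too.
\end{proposition}

\begin{proof}
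Lemma \ref{lem:para}, applied to Littlewood--Paley pieces, shows that (a) implies (b). Clearly (b) implies (c). Assume (c). By real interpolation with $L^p$, $b$ is a multiplier on $B^\tau$ for $0<\tau\le\sigma$. For such $\tau$, Lemma \ref{lem:para} with $g_i=K_if_i$ shows that $(C_{\tau-1})$ implies $(C_\tau)$. Starting from some $\tau<1$, we reach $(C_\sigma)$ in finitely many steps.

We check (c) for $\Phi(b)$. First let $\sigma<2$ and put $\delta_y^2g(x)=g(x+y)+g(x-y)-2g(x)$, so that
\[
\|g\|_{B^\sigma}^p\eqsim\|g\|_p^p+\int_{\RR^{d-1}}\|\delta_y^2g\|_p^p\,|y|^{-\sigma p-d+1}\dd y.
\]
Given $g\in B^\sigma$, Lemma \ref{lem:para} provides $U=C\sum K_if_i\ge|g|$ with $\|U\|_{B^\sigma}\lesssim\|g\|_{B^\sigma}$. Fix $x$, let $c=b(x)$, and write $\Phi(b)=\Phi(c)+\nabla\Phi(c)\cdot(b-c)+O(|b-c|^2)$. The function $|b-c|^2U$ is non-negative and vanishes at $x$. Hence, at the point $x$,
\[
|\delta^2_y(\Phi(b)g)|\lesssim|\delta_y^2g|+|\delta^2_y((b-c)g)|+\delta^2_y(|b-c|^2U).
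\]
After multiplying out, the right-hand side is bounded by the second differences of $g$, $b_\mu g$, $U$, $b_\mu U$ and $b_\mu^2U$. All these functions have $B^\sigma$-norm $\lesssim\|g\|_{B^\sigma}$. The case $\sigma\ge2$ follows by induction from
\[
\nabla(\Phi(b)g)=\Phi(b)\nabla g+\sum_\mu(\pa_\mu\Phi)(b)\big(\nabla(b_\mu g)-b_\mu\nabla g\big),\qquad g\in\Cc(\RR^{d-1}).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:examples}
Let $s\ge1$ and let $h$ be Lipschitz with compact support.
\begin{enumerate}[(i)]
\item If $h\in C^{r,\kappa}$ with $r+\kappa>s$, then $h\in\MM^s_p$. Indeed, $\|\psi_j*\nabla h\|_\infty\lesssim2^{-j(r+\kappa-1)}$, while $\|\sum_{i\le j}K_if_i\|_p\lesssim(j+1)\|f\|_{[s-1]}$.
\item If $|\nabla h(x)-\nabla h(y)|\lesssim1/\log(e+|x-y|^{-1})$, then $\|\psi_j*\nabla h\|_\infty\lesssim(j+1)^{-1}$. So $h\in\MM^1_p$ by the discrete Hardy inequality.
\item If $(s-1)p>d-1$, then $B^{s-1}$ is an algebra, and $h\in\MM^s_p$ if and only if $h\in B^s$.
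\end{enumerate}
\end{remark}

\section{Traces of weighted Sobolev spaces}\label{sec:stat}
In this section and the next, $\Omega=\{x_1>h(\tx)\}$ is a special Lipschitz domain and $L=1+\|\nabla h\|_\infty$. Let $h_i$ be the mollification of $h$ at scale $2^{-i}$ by a fixed standard mollifier. Then
\begin{equation}\label{eq:hi}
|h-h_i|\le L2^{-i},\qquad|\pa^\alpha h_i|\le C_\alpha2^{i(|\alpha|-1)}\quad(\alpha\ne0).
\end{equation}
We prove the following stationary result.

\begin{theorem}\label{thm:stat}
The following are equivalent.
\begin{enumerate}[(a)]
\item $h\in\MM^s_p$.
\item $\tr\colon W^{n,p}(\Omega,w_\gam;X)\to B^s(\RR^{d-1};X)$ is continuous for every Banach space $X$.
\item The operator $\Pi_hf:=\sum_i(h-h_i)K_if_i$ satisfies $\|\Pi_hf\|_{B^s}\lesssim\|f\|_{[s-1]}$ for scalar sequences $f$.
\end{enumerate}
\end{theorem}

We first decompose a function by mollifiers supported in a cone, as in \cite{Ry99}. Choose $\phi\in\Cc(\{y_1>L|\widetilde y|\})$ with integral one and vanishing moments of orders $1,\dots,n-1$. For $x$ in a neighbourhood of $\overline\Omega$ put
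\[
P_iu(x)=\int\phi(y)u(x+2^{-i}y)\dd y,\qquad D_0=P_0,\quad D_i=P_i-P_{i-1}\quad(i\ge1).
\]

\begin{lemma}\label{lem:dec}
Let $u\in W^{n,p}(\Omega,w_\gam;X)$. There are $f_i\ge0$ with $\|f\|_{[s]}\lesssim\|u\|_{W^{n,p}(w_\gam)}$ such that, for all $\alpha$,
\[
\|\tr\pa^\alpha D_iu\|_X\lesssim2^{i|\alpha|}K_if_i,\qquad\|(\tr\pa^\alpha D_iu)_i\|_{[s-n-|\alpha|]}\lesssim\|u\|_{L^p(w_\gam)}.
\]
If $|\alpha|<s$, then $\tr\pa^\alpha u=\sum_i\tr\pa^\alpha D_iu$ in $L^p(\RR^{d-1};X)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a compact convex subset of the cone whose interior contains $\supp\phi$ and $2\supp\phi$. For some $c>1$, the set $\Gamma(\tx)+2^{-i}\Sigma$ lies in the strip $\{2^{-i}/c<\rho<c2^{-i}\}$. Hence, for $H\ge0$,
\[
\int_\Sigma H(\Gamma(\tx)+2^{-i}y)\dd y\lesssim K_iH_i(\tx),\qquad H_i(\tx):=2^i\int_{2^{-i}/c}^{c2^{-i}}H(h(\tx)+r,\tx)\dd r.
\]
The strips have bounded overlap and $\frac{\gam+1}p=n-s$. So H\"older's inequality gives $\|(H_i)\|_{[s-n]}\lesssim\|H\|_{L^p(w_\gam)}$.

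Differentiating the kernel and taking $H=\|u\|_X$ proves the second estimate. For $i\ge1$ the operator $D_i$ annihilates polynomials of degree less than $n$. Poincar\'e's inequality on $\Sigma$ therefore gives
\[
\|\pa^\alpha D_iu(x)\|_X\lesssim2^{i(|\alpha|-n)}\int_\Sigma\|\nabla^nu(x+2^{-i}y)\|\dd y.
\]
So the first estimate holds with $H=\|u\|+\|\nabla^nu\|$ and $f_i=2^{-in}H_i$. If $|\alpha|<s$, the series converges absolutely in $L^p$. Its sum is $\tr\pa^\alpha u$, because $P_i\pa^\alpha u\to\pa^\alpha u$ in $W^{1,1}$ on bounded parts of $\Omega$.
\end{proof}

For the converse construction, fix $\chi\in\Cc(\RR)$ equal to one on $[-2L,2L]$, and put
\[
\chi_{i,j}(x)=\frac{(x_1-h_i(\tx))^j}{j!}\,\chi\big(2^i(x_1-h_i(\tx))\big),\qquad i,j\in\NN_0.
\]
The last factor equals one where $|\rho|\le2^{-i}$.

\begin{lemma}\label{lem:syn}
Let $N,j\in\NN_0$, $\theta>-1$ and $\tau=N-\frac{\theta+1}p$. Suppose that the functions $g_i=g_i(\tx)$ satisfy $\|\pa^\alpha g_i\|_p\le2^{i(|\alpha|+j-\tau)}c_i$ for $|\alpha|\le N$, with $c\in\ell^p$. Then $\sum_i\chi_{i,j}g_i$ converges in $W^{N,p}(\Omega,w_\theta;X)$, and its norm is $\lesssim\|c\|_{\ell^p}$. Only the properties \eqref{eq:hi} of the $h_i$ are needed.
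\end{lemma}

\begin{proof}
By \eqref{eq:hi}, $|\pa^\alpha\chi_{i,j}|\lesssim2^{i(|\alpha|-j)}\one_{\{\rho\le C2^{-i}\}}$ on $\Omega$. On the layer $\{C2^{-\mu-1}<\rho\le C2^{-\mu}\}$, $\mu\in\NN_0$, only the terms with $i\le\mu$ contribute. The norm of the $i$-th term on this layer is
\[
\lesssim2^{-\mu(\theta+1)/p}\,2^{i(N-\tau)}c_i=2^{(i-\mu)(\theta+1)/p}c_i.
\]
Young's inequality finishes the proof.
\end{proof}

The third lemma isolates the part of a trace which depends on the regularity of $h$.

\begin{lemma}\label{lem:key}
Let $0<\tau<2$. Let $u_i$ be smooth near $\pa\Omega$ with $\|\tr\pa^\alpha u_i\|_p\lesssim2^{i|\alpha|}\|f_i\|_p$ for $|\alpha|\le2$, and let $g=\sum\tr u_i$. Then for $\psi\in\Sz$ and $2\le\mu\le d$,
\[
\Big\|\Big(\psi_j*\pa_\mu g-(\psi_j*\pa_\mu h)\sum_{i\le j}\tr\pa_1u_i\Big)_j\Big\|_{[\tau-1]}\lesssim\|f\|_{[\tau]}.
\]
\end{lemma}

\begin{proof}
For $i>j$ we have $\|\psi_j*\pa_\mu\tr u_i\|_p\lesssim2^j\|f_i\|_p$. For $i\le j$ we expand $\pa_\mu\tr u_i$ by \eqref{eq:chain} and use the elementary estimate
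\begin{equation}\label{eq:comm}
\|\psi_j*(bG)-(\psi_j*b)G\|_p\lesssim2^{-j}\|b\|_\infty\|\nabla G\|_p
\end{equation}
for $(b,G)=(1,\tr\pa_\mu u_i)$ and $(b,G)=(\pa_\mu h,\tr\pa_1u_i)$. In both cases $\|\nabla G\|_p\lesssim2^{2i}\|f_i\|_p$ by \eqref{eq:chain}. Since $\psi_j*1=0$, we obtain
\[
\|\psi_j*\pa_\mu\tr u_i-(\psi_j*\pa_\mu h)\tr\pa_1u_i\|_p\lesssim2^j\,2^{2(i-j)}\|f_i\|_p.
\]
Now apply \eqref{eq:Young} with $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
\emph{Step 1: (a) implies (b).} By Lemma \ref{lem:dec}, $\|\tr u\|_p\lesssim\|u\|_{W^{n,p}(w_\gam)}$. If $s\le1$, apply Lemma \ref{lem:key} with $\tau=s$ and $u_i=D_iu$. We have $\|\tr\pa_1u_i\|_X\lesssim K_i(2^if_i)$, so $(C_{s-1})$ gives $\|(\psi_j*\nabla\tr u)_j\|_{[s-1]}\lesssim\|f\|_{[s]}$. This proves (b).

If $s>1$, we may assume by induction that (b) holds with $(n-1,s-1)$ in place of $(n,s)$. Then $\tr\nabla u\in B^{s-1}$. By Proposition \ref{prop:mult}, $\nabla h$ is a multiplier on $B^{s-1}(\RR^{d-1};X)$. So \eqref{eq:chain} yields $\nabla\tr u\in B^{s-1}$, with the required estimate.

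\emph{Step 2: (b) implies (c).} Put $u^f=\sum_i\chi_{i,1}K_if_i$. If $\theta>-1$ and $\tau=N-\frac{\theta+1}p>0$, then Lemma \ref{lem:syn} gives
\begin{equation}\label{eq:uf}
\|u^f\|_{W^{N,p}(\Omega,w_\theta)}\lesssim\|f\|_{[\tau-1]},\qquad\tr u^f=\Pi_hf.
\end{equation}
Take $(N,\theta)=(n,\gam)$.

\emph{Step 3: (c) implies (a).} By Steps 1 and 2, the estimate $\|\Pi_hf\|_{B^\tau}\lesssim\|f\|_{[\tau-1]}$ holds for $0<\tau<1$. By interpolation it holds for all $\tau\in(0,s]$. We show that $h\in\MM^\tau_p$ for these $\tau$, working with finite sequences $f$.

For $\tau\le1$, apply Lemma \ref{lem:key} to $u_i=\chi_{i,1}K_if_i$ and the sequence $(2^{-i}f_i)$. Here $g=\Pi_hf$ and $\tr\pa_1u_i=K_if_i$, so we obtain $(C_{\tau-1})$ for $\pa_\mu h$. Now let $\tau>1$, and suppose that $h\in\MM_p^{\tau-1}$ is known. By \eqref{eq:chain},
\[
(\pa_\mu h)\sum_iK_if_i=\pa_\mu\Pi_hf-\tr\pa_\mu u^f.
\]
By \eqref{eq:uf} and Step 1, the right-hand side has $B^{\tau-1}$-norm $\lesssim\|f\|_{[\tau-1]}$. Since $\pa_\mu h$ satisfies $(C_{\tau-2})$, Lemma \ref{lem:para} with $\sigma=\tau-1$ shows that it satisfies $(C_{\tau-1})$.
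\end{proof}

\section{Traces of intersection spaces on special domains}\label{sec:special}
We now add the time variable, with $I=\RR$. In this section $\UU^k=\UU^k(\RR,\Omega)$, and for $0<\sigma<n$ we put
\[
\GG^\sigma=F^{\ell\sigma/n}(\RR,v;L^p(\RR^{d-1};X))\cap L^q(\RR,v;B^\sigma(\RR^{d-1};X)).
\]
Let $m_*$ be the integer with $m_*<s\le m_*+1$. The Banach space $\JJ^s$ consists of the families $g=(g_\alpha)_{|\alpha|\le m_*}$, $\alpha\in\NN_0^d$, such that
\begin{gather}
g_\alpha\in F^{\ell(s-|\alpha|)/n}(\RR,v;L^p(\RR^{d-1};X))\cap L^q(\RR,v;B^{s-m_*}(\RR^{d-1};X)),\label{eq:J1}\\
\pa_\mu g_\alpha=g_{\alpha+e_\mu}+(\pa_\mu h)g_{\alpha+e_1}\qquad(|\alpha|<m_*,\ 2\le\mu\le d).\label{eq:J2}
\end{gather}
An operator is called \emph{causal} if it preserves the property of vanishing for $t<0$.

\begin{theorem}\label{thm:special}\leavevmode
\begin{enumerate}[(i)]
\item Let $h\in\MM_p^{s-m_*}$, which is no restriction unless $s$ is an integer. Then $\jet u:=(\tr\pa^\alpha u)_{|\alpha|\le m_*}$ defines a continuous operator $\UU^k\to\JJ^s$ with a continuous linear right inverse.
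\item Let $h\in\MM^s_p$ and $0\le j<s$. Then $\tr\pa^\alpha\colon\UU^k\to\GG^{s-j}$ is continuous for $|\alpha|=j$. There is a continuous causal operator $\widetilde E_j\colon\GG^{s-j}\to\UU^k$ such that, with $\mathbf N=(1,-\nabla h)$,
\[
\tr\pa^\alpha\widetilde E_jg=0\quad(|\alpha|<j),\qquad\tr\pa^\alpha\widetilde E_jg=\mathbf N^\alpha g\quad(|\alpha|=j).
\]
\end{enumerate}
\end{theorem}

The two estimates behind this theorem hold for every Lipschitz function $h$.

\begin{proposition}\label{prop:two}
Let $0\le j<s$ be an integer.
\begin{enumerate}[(i)]
\item For $|\alpha|=j$, the operator $\tr\pa^\alpha\colon\UU^k\to F^{\ell(s-j)/n}(\RR,v;L^p(\RR^{d-1};X))$ is continuous.
\item There is a continuous causal operator $E_j\colon\GG^{s-j}\to\UU^k$, independent of $k,q,v$, with $\tr\pa_1^jE_j=\id$ and $\tr\pa_1^{j'}E_j=0$ for $j<j'<s$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:time} with $\lambda=2^{n/\ell}$ and $\sigma=\ell(s-j)/n$. Thus $\lambda^\ell=2^n$ and $\lambda^\sigma=2^{s-j}$.

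(i) We may take $k=0$. Let $g_i(t)=\tr\pa^\alpha D_iu(t)$ and $c_i(t)=2^{i(s-j)}(\|g_i(t)\|_p+2^{-in}\|g_i^{(\ell)}(t)\|_p)$. The second estimate of Lemma \ref{lem:dec} was proved for all functions in $L^p(w_\gam)$, so that lemma gives
\[
\|c(t)\|_{\ell^p}\lesssim\|u(t)\|_{W^{n,p}(w_\gam)}+\|\pa_t^\ell u(t)\|_{L^p(w_\gam)}.
\]
Now Lemma \ref{lem:time}(i) applies to $\tr\pa^\alpha u=\sum g_i$.

(ii) Let $Q_i$ be the Littlewood--Paley partial sums in $\tx$, and let $T_i$ be as in Lemma \ref{lem:time} with $\supp\omega\subseteq(1,2)$. Put $R_i=T_iQ_i$ and $R_{-1}=0$. We have $\|g-R_ig\|_p\lesssim\|g-T_ig\|_p+M\|g-Q_ig\|_p$ pointwise in $t$. Hence, by Lemma \ref{lem:time}(ii), the functions $c_i=2^{i(s-j)}M\|(R_i-R_{i-1})g\|_p$ satisfy $\|c\|_{L^q(v;\ell^p)}\lesssim\|g\|_{\GG^{s-j}}$. Define
\[
g_i=(R_i+R_{i-1})(R_i-R_{i-1})g,\qquad E_jg=\sum_i\chi_{i,j}g_i.
\]
Then $\sum g_i=\lim R_i^2g=g$. Letting all derivatives fall on the kernels of the first factor, we find
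\[
\|\pa_t^\mu\pa^\alpha g_i(t)\|_p\lesssim2^{i(\mu n/\ell+|\alpha|+j-s)}c_i(t).
\]
For fixed $t$, apply Lemma \ref{lem:syn} to $(g_i)$ with $(N,\theta,\tau)=(k+n,\gam+kp,s)$. Apply it also to $(\pa_t^\mu g_i)$, $\mu\le\ell$, with $(N,\theta,\tau)=(k,\gam+kp,s-n)$. It follows that the series converges in $\UU^k$ and that $\|E_jg\|_{\UU^k}\lesssim\|c\|_{L^q(v;\ell^p)}$. Near $\pa\Omega$ its $i$-th term equals $(x_1-h_i)^jg_i/j!$, which gives the identities for the traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
In both parts, the continuity of the traces follows from Proposition \ref{prop:two}(i) and from Theorem \ref{thm:stat} applied to $\pa^\alpha u(t)$. The relations \eqref{eq:J2} follow from \eqref{eq:chain}.

\emph{Step 1: the right inverse in (i).} For $-1\le j\le m_*$ let $\JJ_j$ be the subspace of $\JJ^s$ on which $g_{ie_1}=0$ for $j<i\le m_*$. Let $g\in\JJ_j$. By \eqref{eq:J2} and induction on $|\alpha|-\alpha_1$, we have $g_\alpha=0$ whenever $\alpha_1>j$. In particular $\JJ_{-1}=\{0\}$. If $j\ge0$, then \eqref{eq:J2} now reduces to
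\[
g_{(j,\beta)}=\pa^\beta g_{je_1},\qquad\beta\in\NN_0^{d-1},\ |\beta|\le m_*-j.
\]
Together with \eqref{eq:J1}, this gives $\|g_{je_1}\|_{\GG^{s-j}}\lesssim\|g\|_{\JJ^s}$. By Proposition \ref{prop:two}(ii), the map $g\mapsto g-\jet E_jg_{je_1}$ is therefore continuous from $\JJ_j$ to $\JJ_{j-1}$. Starting from $\JJ_{m_*}=\JJ^s$, we reach zero after $m_*+1$ steps. The sum of the functions $E_jg_{je_1}$ used in these steps is the desired extension.

\emph{Step 2: the operator $\widetilde E_j$.} Put $u_j=E_jg$ and $u_i=u_{i+1}-E_i\tr\pa_1^iu_{i+1}$ for $i=j-1,\dots,0$. Then $\widetilde E_jg:=u_0$ satisfies $\tr\pa_1^iu_0=\delta_{ij}g$ for $i\le j$. The remaining identities follow from \eqref{eq:chain} by induction on $|\alpha|-\alpha_1$.
\end{proof}

\section{Localisation to bounded Lipschitz domains}\label{sec:dom}
Let $\OO$ be a bounded Lipschitz domain with inner unit normal $\nu$. We first prove the trace theorems on $\OO$ and then turn to their sharpness.

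\subsection{The trace theorems}
An \emph{atlas} consists of the following data:
\begin{itemize}
\item finitely many balls $V_a$ covering $\pa\OO$;
\item special domains $\Omega_a$, with data $h_a$ and $\Gamma_a$, such that $\OO\cap V_a=\Omega_a\cap V_a$;
\item functions $\eta_a\in\Cc(V_a)$ with $\sum_a\eta_a=1$ near $\pa\OO$.
\end{itemize}
It is an \emph{$\MM^s_p$-atlas} if all $h_a$ lie in $\MM^s_p$. We fix $\zeta_a\in\Cc(V_a)$ equal to one near $\supp\eta_a$. On compact subsets of $V_a$ the distances to $\pa\OO$ and $\pa\Omega_a$ are comparable, so cut-offs transfer the weighted spaces between $\OO$ and $\Omega_a$. We set
\begin{gather*}
\|g\|_{B^\sigma(\pa\OO;X)}=\sum_a\|(\eta_ag)\circ\Gamma_a\|_{B^\sigma(\RR^{d-1};X)},\\
\GG^\sigma(I,\pa\OO)=F^{\ell\sigma/n}(I,v;L^p(\pa\OO;X))\cap L^q(I,v;B^\sigma(\pa\OO;X)).
\end{gather*}
The higher-order traces are
\[
\Tr_ju=\sum_{|\alpha|=j}c_\alpha\nu^\alpha\Tr\pa^\alpha u,\qquad\overline{\Tr}_m=(\Tr_0,\dots,\Tr_m).
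\]
Here one may take $c_\alpha=|\alpha|!/\alpha!$, which gives the normal derivatives, or $c_\alpha=1$ as in \cite{DR25}. Recall that the parameters are subject only to the conditions listed under Notation.

\begin{theorem}\label{thm:main}
Let $m\in\NN_0$ with $m<s$.
\begin{enumerate}[(i)]
\item If $\OO$ is an $\MM^s_p$-domain, equipped with an $\MM^s_p$-atlas, then
\[
\overline{\Tr}_m\colon\UU^k(I,\OO)\to\prod_{j=0}^m\GG^{s-j}(I,\pa\OO)
\]
is continuous and surjective. It has a continuous linear right inverse, which is independent of $k,q,v$ and is causal if $I=\RR$.
\item Conversely, if $\Tr\colon\UU^k(I,\OO)\to L^q(I,v;B^s(\pa\OO;X))$ is continuous for some atlas, then $\OO$ is an $\MM^s_p$-domain.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 5.3]{DR25} imply $m<s<r+\kappa$ for a $C^{r,\kappa}$-domain. By Remark \ref{rem:examples}(i), that theorem is contained in part (i). The condition $m<s$ cannot be relaxed, even for a flat boundary. Indeed, let $m\ge s$, $h=0$ and $g\in\Cc(I\times\RR^{d-1})$. Then $u_J=J^{-1}\sum_{i<J}\chi_{i,m}g$ has $\tr\pa_1^mu_J=g$, while $\|u_J\|_{\UU^k}\lesssim J^{-1/p'}\to0$ by Lemma \ref{lem:syn}.
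\end{remark}

For general Lipschitz domains, let $\JJ^s(I,\pa\OO)$ be the space of families $(g_\alpha)_{|\alpha|\le m_*}$ with two properties. They satisfy \eqref{eq:J1} with $I$ and $\pa\OO$ in place of $\RR$ and $\RR^{d-1}$. On each set $\Gamma_a^{-1}(V_a)$ they satisfy
\[
\pa_\mu(g_\alpha\circ\Gamma_a)=\sum_{i=1}^d(g_{\alpha+e_i}\circ\Gamma_a)\,\pa_\mu(\Gamma_a)_i\qquad(|\alpha|<m_*,\ 2\le\mu\le d).
\]
Under rigid motions we let the $g_\alpha$ transform like derivatives. In the coordinates of $\Omega_a$, the last condition is then \eqref{eq:J2}.

\begin{theorem}\label{thm:jets}
If $s$ is not an integer, let $\OO$ be any bounded Lipschitz domain with any atlas. If $s$ is an integer, let $\OO$ be equipped with an $\MM^1_p$-atlas. Then $u\mapsto(\Tr\pa^\alpha u)_{|\alpha|<s}$ is a continuous surjection $\UU^k(I,\OO)\to\JJ^s(I,\pa\OO)$ with a continuous linear right inverse.
\end{theorem}

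We begin the proofs by localising Theorem \ref{thm:stat}.

\begin{proposition}\label{prop:statdom}
Fix an atlas.
\begin{enumerate}[(i)]
\item There is a continuous linear operator $\ext\colon B^s(\pa\OO;X)\to W^{n,p}(\OO,w_\gam;X)$ with $\Tr\ext=\id$.
\item For an $\MM^s_p$-atlas, $\Tr\colon W^{n,p}(\OO,w_\gam;X)\to B^s(\pa\OO;X)$ is continuous.
\item If $\Tr\colon W^{n,p}(\OO,w_\gam)\to B^s(\pa\OO)$ is continuous, then $\OO$ is an $\MM^s_p$-domain.
\end{enumerate}
In particular, $B^s(\pa\OO;X)$ is the same space for all atlases for which the trace is continuous.
\end{proposition}

\begin{proof}
For (i), put $\ext g=\sum_a\zeta_a\sum_i\chi_{i,0}(Q_i-Q_{i-1})[(\eta_ag)\circ\Gamma_a]$, with $Q_{-1}=0$ and $\chi_{i,0}$ built from $h_a$, and apply Lemma \ref{lem:syn}. For (ii), apply Theorem \ref{thm:stat} to $\eta_au$.

For (iii), let $z\in\pa\OO$. Choose $a$ with $\eta_a(z)\ne0$, and work in the coordinates of $\Omega_a$ with $h=h_a$. Let $\vartheta\in\Cc(\RR^{d-1})$ be real, equal to one near $\widetilde z$, and of small support. Dividing by $\eta_a$, we find $\zeta\in\Cc(V_a)$ with $(\eta_a\zeta)\circ\Gamma_a=\vartheta$. The hypothesis applied to $\zeta u^f$, together with \eqref{eq:uf}, gives $\|\vartheta\Pi_hf\|_{B^s}\lesssim\|f\|_{[s-1]}$. Furthermore,
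\[
\Pi_{\vartheta h}f-\vartheta\Pi_hf=\sum_i\big(\vartheta h_i-(\vartheta h)_i\big)K_if_i.
\]
By \eqref{eq:hi} for $h$ and for $\vartheta h$, the terms of this series are dominated by $(2^{-i}f_i)$. By Lemma \ref{lem:para} its $B^s$-norm is $\lesssim\|f\|_{[s-1]}$. Theorem \ref{thm:stat} now shows that $\vartheta h\in\MM^s_p$, and $\vartheta h=h$ near $\widetilde z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: necessity.} Apply the hypothesis to functions $\phi(t)u(x)x_0$, with fixed non-zero $\phi\in\Cc(I)$ and $x_0\in X$. Then use Proposition \ref{prop:statdom}(iii) with $(n+k,\gam+kp)$ in place of $(n,\gam)$.

\emph{Step 2: the trace operator.} Traces commute with restriction in time, so by Lemma \ref{lem:time}(iii) we may assume $I=\RR$. The vector $\nu\circ\Gamma_a$ is a fixed rotation of $\mathbf N_a/|\mathbf N_a|$, hence a smooth function of $\nabla h_a$. For $1\le j<s$, Proposition \ref{prop:mult} shows that every smooth function of $\nabla h_a$ is a multiplier on $B^{s-j}(\RR^{d-1};X)$. Being bounded and independent of $t$, it is then a multiplier on $\GG^{s-j}$. We have
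\[
(\eta_a\Tr_ju)\circ\Gamma_a=\sum_{|\alpha|=j}c_\alpha(\nu\circ\Gamma_a)^\alpha\tr(\eta_a\pa^\alpha u).
\]
Each $\eta_a\pa^\alpha u$ is a finite sum of terms $\pa^\beta(\eta u)$ with $|\beta|\le j$ and $\eta\in\Cc(V_a)$. So Theorem \ref{thm:special}(ii) gives the continuity of $\Tr_j$.

\emph{Step 3: the extension operator.} The function $b_{a,j}=|\mathbf N_a|^j\sum_{|\alpha|=j}c_\alpha(\nu\circ\Gamma_a)^{2\alpha}$ is a smooth positive function of $\nabla h_a$, and $b_{a,0}=1$. Let $\widetilde E^a_j$ be the operator of Theorem \ref{thm:special}(ii) for $\Omega_a$. Then
\[
\mathcal E_jg=\sum_a\zeta_a\widetilde E_j^a\big[b_{a,j}^{-1}\,(\eta_ag)\circ\Gamma_a\big]
\]
defines a continuous causal operator $\GG^{s-j}(\RR,\pa\OO)\to\UU^k(\RR,\OO)$. The derivatives of order less than $j$ of each summand have zero trace. Hence $\Tr_i\mathcal E_jg=0$ for $i<j$, and $\Tr_j\mathcal E_jg=\sum_a\zeta_a\eta_ag=g$. Given $(g_0,\dots,g_m)$, put $u_{-1}=0$ and $u_j=u_{j-1}+\mathcal E_j(g_j-\Tr_ju_{j-1})$. Then $u_m$ is the required extension.
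\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Again we may take $I=\RR$, and continuity follows from Theorem \ref{thm:special}(i) by localisation. Put $\sigma=s-m_*$ and let $\eta\in\Cc(V_a)$. Then $g\mapsto(\eta g)\circ\Gamma_a=\tr(\eta\ext g)$ is continuous from $B^\sigma(\pa\OO;X)$ to $B^\sigma(\RR^{d-1};X)$. This follows from Proposition \ref{prop:statdom}(i) and Theorem \ref{thm:stat} with $n-m_*$ in place of $n$. Define the product with a family by Leibniz' rule,
\[
(\eta\cdot g)_\alpha=\sum_{\beta\le\alpha}\binom\alpha\beta(\pa^{\alpha-\beta}\eta)g_\beta.
\]
This preserves the compatibility conditions. So $g\mapsto\eta_a\cdot g$, read in the chart, maps $\JJ^s(\RR,\pa\OO)$ continuously into the space $\JJ^s$ of $\Omega_a$. Let $u_a$ be the extension of $\eta_a\cdot g$ given by Theorem \ref{thm:special}(i). Then $\sum_a\zeta_au_a$ has the traces $\sum_a\eta_a\cdot g=g$.
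\end{proof}

\subsection{Failure of every intersection formula}
Outside the class $\MM^s_p$, one might try to save \eqref{eq:Gintro} by defining $B^s(\pa\OO)$ as the trace space of $W^{2,p}(\OO,w_\gam)$. We show that this does not help. The boundary is given by a lacunary series, in the spirit of the examples of Filonov and Costabel, see \cite{Co19}.

\begin{theorem}\label{thm:counter}
Let $n=2$, $\ell=1$, $X=\CC$ and $1\le s<2$. There is a bounded $C^{1,s-1}$-domain $\OO$ with the following property. For all $k,q,v,I$ and every Banach space $Y\hookrightarrow L^1(\pa\OO)$, the trace is not a continuous surjection from $\UU^k(I,\OO)$ onto $F^{s/2}(I,v;L^p(\pa\OO))\cap L^q(I,v;Y)$.
\end{theorem}

\begin{proof}
For $r\ge1$ let $j_r=4\cdot r!$. Let $\eps_r=1$ if $s>1$, and $\eps_r=2^{-r}$ if $s=1$. With a real function $0\ne\vartheta\in\Cc(\RR^{d-1})$, put
\[
h(\tx)=\vartheta(\tx)\sum_{r\ge1}\eps_r2^{-sj_r}\sin(2^{j_r}x_2).
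\]
Then $h\in C^{1,s-1}$. Fix $\zeta\in\Cc(\RR^{d-1})$ equal to one near $\supp\vartheta$, and let $\Sigma=\{x:\tx\in\supp\zeta,\ 0\le\rho(x)\le1\}$. Let $\OO$ be a bounded domain which agrees with $\Omega=\{x_1>h\}$ in an open ball containing $\Sigma$, and is smooth elsewhere. Suppose that the trace is a continuous surjection.

\emph{Step 1: a stationary consequence.} Let $w\in W^{k+2,p}(\Omega,w_{\gam+kp})$ be supported in $\Sigma$, and let $R\ge1$. We claim that there is a $U$ on $\Omega$ with $\tr U=\tr w$ and
\begin{equation}\label{eq:U}
R^2\|U\|_{L^p(w_\gam)}+\|U\|_{W^{2,p}(w_\gam)}\lesssim\Lambda:=R^s\|\tr w\|_p+\|w\|_{W^{k+2,p}(w_{\gam+kp})}.
\end{equation}
Fix a real $\phi\in\Cc(I)$ with $\int\phi^2=1$. Continuity of the trace, applied to $\phi(t)w(x)$, gives $\|\Tr w\|_Y\lesssim\Lambda$. Lemma \ref{lem:time}(i) with a single term gives $\|e^{\mathrm iR^2t}\phi\|_{F^{s/2}}\lesssim R^s$. By the open mapping theorem, $e^{\mathrm iR^2t}\phi\Tr w=\Tr u$ for some $u$ with $\|u\|_{\UU^k}\lesssim\Lambda$. Let $U$ be $\int e^{-\mathrm iR^2t}\phi(t)u(t)\dd t$, multiplied by a cut-off in the ball which equals one on $\Sigma$. An integration by parts in $t$ yields \eqref{eq:U}.

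\emph{Step 2: functions with zero trace.} Let $\widehat\psi$ be supported in $\{\frac12<|\xi|<2\}$ and equal to one on the unit sphere. Using \eqref{eq:comm} in $L^\infty$ to move $\vartheta$ out of the convolution, we get
\[
\psi_{j_r}*\pa_2h=\eps_r2^{-(s-1)j_r}a_r,\qquad\|a_r-\vartheta\cos(2^{j_r}x_2)\|_\infty\lesssim\eps_r^{-1}2^{(s-2)j_r}\to0.
\]
Hence there is a $c>0$ such that $\|a_rG_r\|_p\to c\|\vartheta G\|_p$ whenever $G_r\to G$ in $L^p$. If $z\in W^{2,p}(\Omega,w_\gam)$ and $\tr z=0$, then Lemmas \ref{lem:dec} and \ref{lem:key} give
\begin{equation}\label{eq:zero}
\sum_r\eps_r^p\,\|a_r\tr\pa_1P_{j_r}z\|_p^p\lesssim\|z\|_{W^{2,p}(w_\gam)}^p.
\end{equation}

\emph{Step 3: test functions.} Let $r$ be large and $J=r!$. Let $h^{(r)}$ be the part of $h$ formed by the first $r-1$ terms. For $J<i\le2J$ it satisfies \eqref{eq:hi} in place of $h_i$, uniformly in $r$. Form $\chi_{i,1}$ with this choice, and put
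\[
w^{(r)}=J^{-1}\sum_{J<i\le2J}\chi_{i,1}\,\zeta.
\]
Then $\|\tr w^{(r)}\|_p=\|h-h^{(r)}\|_p\lesssim\eps_r2^{-sj_r}$, and $\pa_1w^{(r)}=\zeta$ where $\rho\le2^{-j_r/2}$. Apply Step 1 to $w^{(r)}$ with $R=\eps_r^{1/2}2^{j_r}$, and call the result $U_r$. By Lemma \ref{lem:syn}, Lemma \ref{lem:dec} and \eqref{eq:U},
\[
\Lambda_r\lesssim\eps_r^{1+s/2}+J^{-1/p'}2^{(s-1)j_r/2},\qquad
\|\tr\pa_1P_{j_r}U_r\|_p\lesssim2^{(3-s)j_r}R^{-2}\Lambda_r=\eps_r^{-1}2^{(1-s)j_r}\Lambda_r.
\]

Let $s>1$. Then $\tr\pa_1P_jz\to\tr\pa_1z$ in $L^p$, so \eqref{eq:zero} forces $\vartheta\tr\pa_1z=0$ whenever $\tr z=0$. For $z=w^{(r)}-U_r$ this means $\vartheta\tr\pa_1U_r=\vartheta$. On the other hand, Lemma \ref{lem:dec} gives $\|\tr\pa_1(U_r-P_{j_r}U_r)\|_p\lesssim2^{(1-s)j_r}\Lambda_r$. Hence $\|\tr\pa_1U_r\|_p\lesssim2^{(1-s)j_r/2}\to0$, a contradiction.

Let $s=1$. Then $\Lambda_r\lesssim\eps_r^{3/2}$, so $\tr\pa_1P_{j_r}U_r\to0$ in $L^p$, whereas $\tr\pa_1P_{j_r}w^{(r)}\to\zeta$. The $r$-th term of \eqref{eq:zero} for $z=w^{(r)}-U_r$ then gives $\eps_r\lesssim\Lambda_r\lesssim\eps_r^{3/2}$. This is false for large $r$.
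\end{proof}

\section{The heat equation on Lipschitz domains}\label{sec:heat}
We apply the trace theorem to \eqref{eq:heat}. Let $n=2$, $\ell=1$ and $X=\CC$, so that $\gam\in(-1,2p-1)$. Let $\OO$ be a bounded Lipschitz domain with a fixed atlas. With the natural norms, we set
\begin{align*}
{}_0\UU^k&=\{u\in\UU^k(\RR_+,\OO):u(0)=0\},\\
{}_0\GG^s&=\{g\in\GG^s(\RR_+,\pa\OO):t^{-s/2}g\in L^q(\RR_+,v;L^p(\pa\OO))\}.
\end{align*}

\begin{theorem}\label{thm:heat}
The following are equivalent.
\begin{enumerate}[(a)]
\item $(\Delta,\Tr)\colon W^{2,p}(\OO,w_\gam)\to L^p(\OO,w_\gam)\times B^s(\pa\OO)$ is an isomorphism.
\item The map
\[
(\pa_t-\Delta,\Tr)\colon{}_0\UU^k\to L^q(\RR_+,v;W^{k,p}(\OO,w_{\gam+kp}))\times{}_0\GG^s
\]
is an isomorphism for $k=0$, some $q\in(1,\infty)$ and some $v\in A_q(\RR)$.
\item This map is an isomorphism for all $k\in\NN_0$, $q\in(1,\infty)$ and $v\in A_q(\RR)$.
\end{enumerate}
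\end{theorem}

Write $\delta=\dist(\cdot,\pa\OO)$, $Z^p_\theta=L^p(\OO,w_\theta)$ and $\mathcal D^p_\gam=\{u\in W^{2,p}(\OO,w_\gam):\Tr u=0\}$. Let $\|\cdot\|_{(\theta)}$ be the norm of $L^p(\RR;Z^p_\theta)$. As in \cite{Kr99}, we sum the classical interior $L^p$-estimates over the cylinders $\RR\times B$, where $B$ runs through a Whitney covering of $\OO$. For every $\theta\in\RR$ this gives
\begin{gather}
\|\pa_tu\|_{(\theta)}+\|\nabla^2u\|_{(\theta)}+\|\nabla u\|_{(\theta-p)}\lesssim\|(\pa_t-\Delta)u\|_{(\theta)}+\|u\|_{(\theta-2p)},\label{eq:int1}\\
\|\nabla z\|_{(\theta)}\lesssim\|H\|_{(\theta)}+\|z\|_{(\theta-p)}\qquad\text{if }(\pa_t-\Delta)z=\operatorname{div}H,\label{eq:int2}
\end{gather}
whenever the right-hand sides are finite. The stationary versions hold as well. Together with Hardy's inequality, they show that for $\gam\in(p-1,2p-1)$
\begin{equation}\label{eq:Dgam}
\mathcal D^p_\gam=\{u\in Z^p_{\gam-2p}:\Delta u\in Z^p_\gam\},\qquad\|u\|_{\mathcal D^p_\gam}\eqsim\sum_{|\alpha|\le2}\|\delta^{|\alpha|-2}\pa^\alpha u\|_{Z^p_\gam}.
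\end{equation}
In this range, put $\gam^*=(1+s)p'-1$. The pair $(p',\gam^*)$ has boundary smoothness $1-s$, and $Z^{p'}_{\gam^*}$ is the dual of $Z^p_{\gam-2p}$.

Let $G$ be the Green operator of $-\Delta$ on $H_0^1(\OO)$. The use of Hardy's inequality in part (ii) of the next lemma follows \cite{Ki14,Seo24}.

\begin{lemma}\label{lem:ell}\leavevmode
\begin{enumerate}[(i)]
\item If $\gam\in(p-1,2p-1)$ and $\Delta\colon\mathcal D^{p'}_{\gam^*}\to Z^{p'}_{\gam^*}$ is surjective, then $\Delta$ is injective on $\mathcal D^p_\gam$.
\item $\Delta\colon\mathcal D^p_{2p-2}\to Z^p_{2p-2}$ is bijective.
\item If $\gam\in(-1,2p-1)$ and $\Delta\colon\mathcal D^p_\gam\to Z^p_\gam$ is bijective, then its inverse equals $-G$ on $L^\infty(\OO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\in\mathcal D^p_\gam$ be harmonic, let $\phi\in\Cc(\OO)$, and write $\phi=\Delta z$ with $z\in\mathcal D^{p'}_{\gam^*}$. Choose $\zeta_\eps\in\Cc(\OO)$ with $\zeta_\eps=1$ on $\{\delta>\eps\}$ and $|\pa^\alpha\zeta_\eps|\lesssim\delta^{-|\alpha|}$. By \eqref{eq:Dgam}, $\Delta(\zeta_\eps z)\to\phi$ in $Z^{p'}_{\gam^*}$. Hence $\int u\phi=\lim\int u\,\Delta(\zeta_\eps z)=0$.

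(ii) Let $0\le f\in L^\infty(\OO)$, so that $0\le u=Gf\in H_0^1\cap L^\infty$. Test the equation with $(u+\eps)^{p-1}-\eps^{p-1}$, apply Hardy's inequality to $(u+\eps)^{p/2}-\eps^{p/2}\in H^1_0$, and let $\eps\to0$. This gives
\[
\int u^p\delta^{-2}\lesssim\int u^{p-1}f\le\Big(\int u^p\delta^{-2}\Big)^{1/p'}\Big(\int f^p\delta^{2p-2}\Big)^{1/p},
\]
where the middle term is finite. By \eqref{eq:Dgam} and the stationary form of \eqref{eq:int1}, $-G$ extends to a continuous right inverse of $\Delta$. This holds for every $p$, and $(2p-2)^*=2p'-2$. So injectivity follows from (i).

(iii) One of the spaces $\mathcal D^p_\gam$ and $\mathcal D^p_{2p-2}$ contains the other, and $\Delta$ is injective on both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
\emph{Step 1: reduction to zero boundary data.} Each of the three statements implies that $\Tr\colon W^{2,p}(\OO,w_\gam)\to B^s(\pa\OO)$ is continuous. By Proposition \ref{prop:statdom} we may therefore assume that the atlas is an $\MM^s_p$-atlas, and this trace has a continuous right inverse. Extension by zero identifies ${}_0\UU^k$ and ${}_0\GG^s$ with the functions in $\UU^k(\RR,\OO)$ and $\GG^s(\RR,\pa\OO)$ which vanish for $t<0$, see Lemma \ref{lem:time}(iv). By Theorem \ref{thm:main} and causality, $\Tr\colon{}_0\UU^k\to{}_0\GG^s$ is continuous and has a continuous right inverse. It thus suffices to prove the equivalence on the kernels of the traces. Clearly (c) implies (b).

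\emph{Step 2: (b) implies (a).} Fix $\phi\in\Cc(0,1)$ with $\int\phi=1$. The $A_q$ condition gives, uniformly in $R>0$,
\begin{equation}\label{eq:Aq}
\frac1R\int_0^R|H|\dd t\lesssim v((0,R))^{-1/q}\|H\|_{L^q(v)}.
\end{equation}
If $z\in\mathcal D^p_\gam$ is harmonic, apply (b) to $\phi(t/R)z$ and use \eqref{eq:Aq} for $H=\phi(\cdot/R)$. This gives $\|z\|\lesssim R^{-1}\|z\|$, so $z=0$. Given $f\in Z^p_\gam$, let $u$ be the solution with right-hand side $\one_{(0,R)}f$, and put $z_R=R^{-1}\int\phi(t/R)u(t)\dd t$. Then $z_R$ depends linearly on $f$, and $-\Delta z_R-f=R^{-2}\int\phi'(t/R)u(t)\dd t$. By \eqref{eq:Aq},
\[
\|z_R\|_{\mathcal D^p_\gam}\lesssim\|f\|_{Z^p_\gam},\qquad\|\Delta z_R+f\|_{Z^p_\gam}\lesssim R^{-1}\|f\|_{Z^p_\gam}.
\]
For large $R$, a Neumann series shows that $\Delta$ is surjective.

\emph{Step 3: the time derivative.} From now on assume (a). For $f\in\Cc(\RR\times\OO)$ let $Sf(t)=\int_0^\infty e^{\tau\Delta}f(t-\tau)\dd\tau$, where $e^{\tau\Delta}$ is the Dirichlet heat semigroup on $L^2(\OO)$. We claim that
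\begin{equation}\label{eq:MR}
\|\pa_tSf\|_{(\theta)}\lesssim\|f\|_{(\theta)}
\end{equation}
holds for $\theta=\gam$. The heat kernel is positive, and its integral over $\tau$ is the Green function. So Minkowski's inequality gives
\[
\|Sf(\cdot,x)\|_{L^p(\RR)}\le G\big(y\mapsto\|f(\cdot,y)\|_{L^p(\RR)}\big)(x).
\]
By \eqref{eq:int1}, the estimate \eqref{eq:MR} therefore holds whenever $G$ is bounded from $Z^p_\theta$ to $Z^p_{\theta-2p}$. By Lemma \ref{lem:ell} and \eqref{eq:Dgam}, this is the case for $\theta=2p-2$. It is also the case for $\theta=\gam$ if $\gam>p-1$.

The transpose of $\pa_tS$ is its conjugate under the reflection $t\mapsto-t$. So the estimate for the pair $(p',2p'-2)$ gives \eqref{eq:MR} for $\theta=-2$ by duality. Interpolation with change of measure gives it for all $\theta\in[-2,2p-2]$. This covers the remaining case $\gam\le p-1$.

\emph{Step 4: (a) implies (c).} First let $q=p$ and $v=1$. For $f\in\Cc(\RR_+\times\OO)$, the function $u=Sf$ vanishes for $t\le0$. It satisfies $u(t)=G(f(t)-\pa_tu(t))$, and $\pa_tu=S\pa_tf$ is bounded. By \eqref{eq:MR} and Lemma \ref{lem:ell}(iii), $u\in W^{1,p}(\RR;Z^p_\gam)\cap L^p(\RR;\mathcal D^p_\gam)$ with norm $\lesssim\|f\|_{(\gam)}$. By density we have existence for $k=0$. If $u$ is a solution with $f=0$, its Laplace transform satisfies $(\lambda-\Delta)\widehat u(\lambda)=0$ for $\lambda>0$. By (a) it vanishes for small $\lambda$, so $u=0$.

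Now let $f\in L^p(\RR_+;W^{k,p}(\OO,w_{\gam+kp}))$, and extend $f$ and $u$ by zero. Apply \eqref{eq:int2} to the spatial derivatives of $u$ of order $j+1$. This gives
\[
\|\nabla^{j+2}u\|_{(\gam+jp)}\lesssim\|\nabla^jf\|_{(\gam+jp)}+\|\nabla^{j+1}u\|_{(\gam+(j-1)p)},\qquad1\le j\le k.
\]
By \eqref{eq:Hardy}, induction on $j$ and the equation $\pa_tu=\Delta u+f$, we obtain $u\in{}_0\UU^k$ with the corresponding estimate.

The stationary version of this argument shows that $A=-\Delta$, with domain $\mathcal D^p_\gam\cap W^{k+2,p}(\OO,w_{\gam+kp})$, is invertible on $W^{k,p}(\OO,w_{\gam+kp})$. It is densely defined, and we have just shown that it has maximal $L^p$-regularity on $\RR_+$. Maximal $L^p$-regularity of an operator on a Banach space implies maximal $L^q(v)$-regularity for all $q\in(1,\infty)$ and $v\in A_q(\RR)$, see \cite{CF14} and \cite[Section 17.2]{HNVW}. This proves (c).
\end{proof}

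\begin{corollary}\label{cor:heat}
The statements of Theorem \ref{thm:heat} hold in each of the following cases.
\begin{enumerate}[(i)]
\item $\OO$ is a bounded Lipschitz domain, $0<s<1$ and $\frac2p-1-\eps<s<\frac2p+\eps$, where $\eps>0$ depends only on $\OO$.
\item $\OO$ is a bounded $C^{1,\kappa}$-domain with a $C^{1,\kappa}$-atlas, $\kappa\in[0,1]$, and $0<s<1+\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the atlas is an $\MM^s_p$-atlas. So we have to show that $\Delta\colon\mathcal D^p_\gam\to Z^p_\gam$ is bijective.

(i) Let $H_0^{\beta,p}$ denote the functions in the Bessel potential space $H^{\beta,p}(\RR^d)$ which are supported in $\overline\OO$. These spaces form a complex interpolation scale \cite[Section 2]{JK95}. Hence Hardy's inequality gives $\|\delta^{-\beta}u\|_{L^p(\OO)}\lesssim\|u\|_{H_0^{\beta,p}}$ for $0\le\beta\le2$. Now take $\beta=s+\frac1p$, so that $\gam=(2-\beta)p$. By duality, $Z^p_\gam\hookrightarrow(H_0^{2-\beta,p'})'$. By \cite[Theorems 1.1 and 1.3]{JK95}, $\Delta$ maps $H_0^{\beta,p}$ onto $(H_0^{2-\beta,p'})'$ in the stated range. So every $f\in Z^p_\gam$ equals $\Delta u$ for some $u\in Z^p_{\gam-2p}$, and $u\in\mathcal D^p_\gam$ by \eqref{eq:Dgam}. The range is invariant under $(s,p)\mapsto(1-s,p')$, so Lemma \ref{lem:ell}(i) gives injectivity.

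(ii) We may assume $\kappa<1$. For $s\ne1$, the heat equation with $g=0$ is well-posed by \cite[Corollary 6.7]{LLRV25}, see also \cite[Theorem 1.2]{DR25}. Step 2 above then gives bijectivity. Let $s=1$, so that $\gam=p-1$ and $\kappa>0$. For small $\eta>0$, the case just treated and Lemma \ref{lem:ell}(iii) show that $\pa^\alpha G$, $|\alpha|\le2$, is bounded on $Z^p_{p-1\pm\eta}$. By interpolation it is bounded on $Z^p_{p-1}$, which gives surjectivity. Injectivity follows from $\mathcal D^p_{p-1}\subseteq\mathcal D^p_{p-1+\eta}$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[(i)]
\item For $p=2$, part (i) covers every $\gam\in(1,3)$ on every bounded Lipschitz domain, for all $k$, $q$ and $v$.
\item In \cite{LLRV25} the exponent $\gam=p-1$ is omitted, with the comment that the description of the domain of the Laplacian by vanishing traces fails there. Hardy's inequality, and with it \eqref{eq:Dgam}, does fail at this exponent. The argument above does not use it there, and shows that the kernel of $\Tr$ in $W^{2,p}(\OO,w_{p-1})$ is still the correct domain.
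\end{enumerate}
\end{remark}

\end{document}
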